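\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{eg}[equation]{Example}

\newcommand{\Ver}{{\rm Ver}_4^+}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\title{A short proof of the PBW theorem for Lie superalgebras in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the PBW theorem of Etingof and Hu for Lie superalgebras in the Verlinde category $\Ver(k)$, over any field $k$ of characteristic $2$ and in any dimension. It consists of two identities in the tensor algebra and one induction on words. The same argument proves the restricted version, as well as the PBW theorem of Kaufer and Hu for Lie algebras in $\Ver(k)$, on which the original proof depends.
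\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The PBW theorem for a Lie superalgebra $L=L_0\oplus L_1$ in characteristic zero says that ordered monomials with no repeated odd factor form a basis of $U(L)$. Odd factors need not be repeated because $y^2=\frac12[y,y]$ for $y\in L_1$. In characteristic $2$ this formula is unavailable, and there are two ways to replace it. One may add to the structure a squaring map $Q:L_1\to L_0$ and impose the relations $y^2=Q(y)$ (see \cite{BGLLS}). Or one may work in the category $\Ver(k)$ of \cite{V}, whose objects carry an operator $D:x\mapsto x'$ with $D^2=0$. There the enveloping algebra has relations
$$
xy+yx+y'x'=[x,y],
$$
and for $x=y$ these prescribe the square of $x'$.

Etingof and Hu \cite{EH} combined the two constructions in the notion of a {\it Lie superalgebra in $\Ver(k)$}, which has a squaring map on a subspace $L_1$ lying between $\Img D$ and $\Ker D$. Their PBW theorem (\cite{EH}, Theorem 3.25) states that the natural map
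$$
SL/(y^2,\ y\in L_1)\to \gr U_{\rm super}(L)
$$
is an isomorphism. They also prove a restricted version (\cite{EH}, Theorem 3.30).

Both proofs have two stages. The first is the PBW theorem for the larger algebra $U(L)$, and this is where most of the work lies. It was obtained by Kaufer \cite{K} through a direct computation. It was then reproved by Hu \cite{H}, who shows that Koszul complexes in $\Ver(k)$ are exact, applies the categorical Koszul deformation principle (\cite{E}, Theorem 4.11), and identifies the resulting obstructions in degrees $2$ and $3$. In the second stage one checks that the elements $y^2-Q(y)$ are central, and that $U(L)$ is free over a polynomial algebra generated by some of them.

In this paper we prove the theorem in one stage, without Koszul complexes, central subalgebras, or any earlier PBW theorem. Since $U(L)$ already has relations prescribing the squares of elements of $\Img D$, it costs nothing to prescribe from the start the squares of elements of any subspace $W$ with $\Img D\subset W\subset \Ker D$. We order a basis of $L$ so that a basis of $W$ comes first. Then $D$ lowers every basis vector, so the braiding term $y'x'$ is of lower order, just like $[x,y]$. What remains is to verify two identities in the tensor algebra, one for the Jacobi identity and one for the axiom $[Q(w),x]=[w,[w,x]]$. The choices $W=L_1$, $W=\Ker D$ and $W=\Img D$ give the two theorems of Etingof and Hu and the theorem of Kaufer and Hu, respectively.

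The general method is classical. Our final induction is the usual proof of the diamond lemma of Bergman and Bokut \cite{Be}, \cite{Bo}, which we write out since it takes only a paragraph. This lemma is applied to the ordinary PBW theorem in \cite{Be}, Section 3, and Gr\"obner--Shirshov bases are applied to ordinary Lie superalgebras in \cite{BKLM}. Our first identity is a braided form of the computation in \cite{Be}, and the second lifts to the tensor algebra the proof in \cite{EH} that $y^2-Q(y)$ is central. Among the earlier arguments for $\Ver(k)$, the one in \cite{K} is closest in spirit.

Section 2 contains the definitions. In Section 3 we prove the PBW theorem and then specialize it to the three cases above.

\section{Lie superalgebras in $\Ver(k)$}

\subsection{Operadic Lie algebras}

Throughout, $k$ is a field of characteristic $2$, and vector spaces may be infinite dimensional. An object of $\Ver(k)$ is a vector space with a linear operator $D$ such that $D^2=0$. We write $x':=Dx$. The braiding is $x\otimes y\mapsto y\otimes x+y'\otimes x'$.

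An {\it operadic Lie algebra} in $\Ver(k)$ (\cite{EH}, Subsection 3.2) is an object $L$ with a bilinear bracket satisfying
\begin{gather}
[x,y]'=[x',y]+[x,y'],\label{leib}\\
[x,y]+[y,x]=[y',x'],\label{skew}\\
\sum_{\rm cyc}\bigl([[x,y],z]+[[x',y],z']\bigr)=0,\label{jac}
\end{gather}
where the sum is over the three cyclic permutations of $x,y,z$. By \eqref{skew}, we have $[x,y]=[y,x]$ whenever $x'=0$ or $y'=0$. The enveloping algebra and the symmetric algebra of $L$ are the following quotients of the tensor algebra $TL$:
$$
U(L):=TL/(xy+yx+y'x'+[x,y]),\qquad SL:=TL/(xy+yx+y'x').
$$

\subsection{Squaring maps}

Let $L$ be an operadic Lie algebra in $\Ver(k)$, and let $W$ be a subspace with $\Img D\subset W\subset \Ker D$.

\begin{definition}\label{sq}
A {\it squaring map on $W$} is a map $Q:W\to \Ker D$ such that for all $\lambda\in k$, $v,w\in W$ and $x\in L$,
\begin{gather}
Q(\lambda w)=\lambda^2Q(w),\qquad Q(v+w)=Q(v)+Q(w)+[v,w],\label{q1}\\
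Q(x')=[x,x],\label{q2}\\
[Q(w),x]=[w,[w,x]].\label{q3}
\end{gather}
\end{definition}

Given such a map, set
$$
U_Q(L):=U(L)/(w^2+Q(w),\ w\in W),\qquad S_WL:=SL/(w^2,\ w\in W).
$$
Let $F_nU_Q(L)$ be the image of $\bigoplus_{i\le n}L^{\otimes i}$. The defining relations of $S_WL$ are the quadratic parts of those of $U_Q(L)$, so the identity of $L$ induces a homomorphism of graded algebras
$$
\xi: S_WL\to \gr U_Q(L).
$$
If the bracket and $Q$ are zero, then $U_Q(L)=S_WL$.

\begin{eg}\label{ex}
1. A {\it Lie superalgebra in $\Ver(k)$} (\cite{EH}, Definition 3.15) comes with subspaces $L_0,L_1$ such that $L_0\cap L_1=\Img D$, $L_0+L_1=\Ker D$ and $[L_i,L_j]\subset L_{i+j}$, and with a squaring map $Q$ on $W=L_1$ taking values in $L_0$. Its super enveloping algebra $U_{\rm super}(L)$ is by definition $U_Q(L)$.

2. In a {\it restricted Lie superalgebra in $\Ver(k)$} (\cite{EH}, Definition 3.29), $Q$ is extended to a squaring map on $W=\Ker D$ which preserves $L_0$.\footnote{In \cite{EH} the axioms are listed for arguments in $L_0$ and in $L_1$ separately. The formula for $Q(v+w)$ is also used there for $v\in L_0$, $w\in L_1$, and we regard it as part of the definition. It is necessary for the PBW theorem, since the difference of its two sides is an element of $L$ which vanishes in $U_{\rm res}(L)$. Then \eqref{q3} extends from $L_0$ and $L_1$ to their sum, because for $v'=w'=0$ identity \eqref{jac} reads $[[v,w],x]=[v,[w,x]]+[w,[v,x]]$.} Its restricted enveloping algebra $U_{\rm res}(L)$ is $U_Q(L)$ for this extension. The case $L_1=\Img D$ gives the restricted Lie algebras of \cite{BP}.
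\end{eg}

\section{The PBW theorem}

\subsection{Standard words}

Let $L,W,Q$ be as in Definition \ref{sq}. Extend a basis of $W$ to a basis of $L$, and well-order it so that the basis vectors in $W$ precede all the others. We call the basis vectors {\it letters}, so that words form a basis of $TL$. A word $x_1\cdots x_n$ is {\it standard} if $x_1\le\dots\le x_n$ and no letter from $W$ is repeated.

\begin{theorem}[PBW theorem]\label{main}
The standard words of length $\le n$ form a basis of $F_nU_Q(L)$ for every $n$, and $\xi:S_WL\to\gr U_Q(L)$ is an isomorphism.
\end{theorem}

The proof occupies the next three subsections.

\subsection{The relations}

Order words first by length and then lexicographically. This is a well-ordering, and $u_1<u_2$ implies $pu_1q<pu_2q$ for all words $p,q$. If $x$ is a letter, then either $x\in W$ and $x'=0$, or $x\notin W$ and $x'\in W$. Therefore
\begin{equation}\label{lower}
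x' \text{ is a linear combination of letters smaller than } x.
\end{equation}

For $x,y\in L$ and $w\in W$, define elements of $TL$ by
$$
\rho(x,y):=xy+yx+y'x'+[x,y],\qquad \rho(w):=w^2+Q(w).
$$
Let $R$ be their span and $I$ the ideal they generate, so that $U_Q(L)=TL/I$.

Call a word $xy$ of length two {\it bad} if $x>y$ or $x=y\in W$. Put $r_{xy}:=\rho(x,y)$ in the first case and $r_{xx}:=\rho(x)$ in the second. A word is standard exactly when no two adjacent letters form a bad word. By \eqref{lower}, for every bad word $a$ we have
$$
r_a=a+\text{a linear combination of smaller words}.
$$
For a word $u$, let $I_{<u}$ be the span of the elements $pr_aq$, where $p,q$ are words, $a$ is bad, and $paq<u$.

\begin{lemma}\label{span}
The elements $r_a$ span $R$. Moreover, if $r\in R$ and $p,q$ are words such that $prq$ involves only words smaller than $u$, then $prq\in I_{<u}$.
\end{lemma}

\begin{proof}
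By \eqref{q1}, \eqref{q2} and \eqref{skew}, for $v,w\in W$ and $x,y\in L$ we have
\begin{gather*}
\rho(\lambda w)=\lambda^2\rho(w),\qquad \rho(v+w)=\rho(v)+\rho(w)+\rho(v,w),\\
\rho(x,x)=\rho(x'),\qquad \rho(x,y)+\rho(y,x)=\rho(x',y').
\end{gather*}
The first line shows that the bilinear map $\rho(\,,)$ is alternating on $W$. So the span of the $r_a$ contains $\rho(v,w)$ for all $v,w\in W$, and hence all $\rho(w)$. By the second line, it then contains $\rho(x,y)$ also for letters $x\le y$. Thus it equals $R$.

Now write $r=\sum c_ar_a$. If $a$ is the largest word with $c_a\ne0$, then $paq$ occurs in $prq$, so $paq<u$. This gives the second statement.
\end{proof}

\subsection{Two identities}

\begin{lemma}\label{ident}
For $x,y,z\in L$ and $w\in W$, the following identities hold in $TL$:
\begin{gather}
\sum_{\rm cyc}\Bigl(\rho(x,y)z+z\rho(x,y)+\rho(x',y)z'+z'\rho(x,y')+\rho([x,y],z)+\rho([x',y],z')\Bigr)=0,\label{A}\\
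x\rho(w)+\rho(x,w)w+\rho(w)x+w\rho(x,w)+\rho([x,w],w)+\rho(x,Q(w))=0.\label{B}
\end{gather}
\end{lemma}

\begin{proof}
We check each degree separately. In degree $1$, \eqref{A} is \eqref{jac}. In degree $2$, the expression under the sum reduces to $z'([x,y]'+[x',y]+[x,y'])$, which vanishes by \eqref{leib}. In degree $3$, it equals
$$
(zxy+yxz+y'x'z+yx'z'+z'xy')+(xyz+zyx+z'y'x+zy'x'+x'yz').
$$
The substitution $x\to y\to z\to x$ turns the first group into the second, so their cyclic sums cancel.

In \eqref{B} no primed terms appear, since $w'=Q(w)'=0$. Each of
$$
xww,\quad wxw,\quad wwx,\quad xQ(w),\quad Q(w)x,\quad [x,w]w,\quad w[x,w]
$$
appears twice. What is left is $[[x,w],w]+[x,Q(w)]$, which vanishes by \eqref{q3}.
\end{proof}

\begin{lemma}\label{overlap}
If $xy$ and $yz$ are bad words and $u=xyz$, then $r_{xy}z+xr_{yz}\in I_{<u}$.
\end{lemma}

\begin{proof}
By Lemma \ref{span}, it suffices to find $r_{xy}z$ and $xr_{yz}$ among the terms of \eqref{A} or \eqref{B}, and to see that all other terms involve only words smaller than $u$. Since $x\ge y\ge z$, the word $u$ is the largest of its rearrangements.

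If $x>y>z$, use \eqref{A}, in which $r_{xy}z=\rho(x,y)z$ and $xr_{yz}=x\rho(y,z)$. Expand the other terms in letters. Each word that arises is shorter than $u$, or is a rearrangement of $u$ different from $u$, or, by \eqref{lower}, is obtained from a rearrangement of $u$ by lowering two letters. So it is smaller than $u$.

Otherwise $u$ has a repeated letter $w\in W$. Let $t$ be the remaining letter, and use \eqref{B} with $t$ in place of $x$, noting that $\rho(t,w)=\rho(w,t)$. If $t>w$, then $u=tww$, and we take the first and second terms. If $t<w$, then $u=wwt$, and we take the third and fourth. If $t=w$, then $\rho(t,w)=0$, and we take the first and third. In each case the other terms involve only shorter words and rearrangements of $u$ different from $u$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

For each nonstandard word $u$, fix one factorization $u=paq$ with $a$ bad, and put $g_u:=pr_aq$. Then $g_u$ is $u$ plus a combination of smaller words. As words are well-ordered, the standard words and the elements $g_u$ together form a basis of $TL$, and those of degree $\le n$ form a basis of $\bigoplus_{i\le n}L^{\otimes i}$. So the first statement will follow once we show that the span $J$ of the $g_u$ is all of $I$.

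By Lemma \ref{span}, $I$ is spanned by the elements $pr_aq$. We show that they lie in $J$ by induction on the word $u=paq$. The induction hypothesis says that $I_{<u}\subset J$. Since $g_u\in J$, it suffices to show that the elements attached to two different occurrences of bad subwords in $u$ are congruent modulo $I_{<u}$. If the occurrences overlap, this is Lemma \ref{overlap} multiplied on both sides by words. If they are disjoint, say $u=pambq$ with $a,b$ bad, then
$$
pr_ambq+pamr_bq=pr_am(r_b+b)q+p(r_a+a)mr_bq\in I_{<u}.
$$
Thus $J=I$.

It follows that the standard words of length $n$ form a basis of $\gr_nU_Q(L)$. Applying this with zero bracket and zero $Q$, we see that they also form a basis of the degree $n$ part of $S_WL$. The map $\xi$ takes the latter basis to the former, so it is an isomorphism. \qed

\subsection{Lie superalgebras and restricted Lie superalgebras}

In the two cases of Example \ref{ex}, Theorem \ref{main} becomes the following.

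\begin{corollary}[\cite{EH}, Theorems 3.25 and 3.30]
For every Lie superalgebra $L$ in $\Ver(k)$, the natural map
$$
SL/(y^2,\ y\in L_1)\to\gr U_{\rm super}(L)
$$
is an isomorphism. If $L$ is restricted, then so is the natural map
$$
SL/(y^2,\ y\in \Ker D)\to\gr U_{\rm res}(L).
$$
\end{corollary}

\subsection{Lie algebras}

Finally, we recover the theorem which is the starting point in \cite{EH}. It was not used above.

\begin{corollary}[\cite{K}, \cite{H}]
Let $L$ be an operadic Lie algebra in $\Ver(k)$. The natural map $SL\to\gr U(L)$ is an isomorphism if and only if $[x,x]=0$ for all $x\in\Ker D$.
\end{corollary}

\begin{proof}
If $x'=0$, then $[x,x]=\rho(x,x)$ vanishes in $U(L)$, so the condition is necessary.

Conversely, assume it holds. By \eqref{skew}, $[x+y,x+y]=[x,x]+[y,y]+[x',y']$. Hence $Q(x'):=[x,x]$ is a well defined map on $W=\Img D$ satisfying \eqref{q1} and \eqref{q2}. Its values lie in $\Ker D$, since $[x,x]'=[x',x]+[x,x']=0$. By \eqref{skew}, identity \eqref{jac} for the triple $(x,x,z)$ reads
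$$
[[x,x],z]+[x',[x',z]]=[[x',z'],x]+[[z',x],x']+[[x,x'],z'].
$$
The right hand side vanishes by \eqref{jac} for $(x',z',x)$, which gives \eqref{q3}. Thus $Q$ is a squaring map. Since $\rho(x')=\rho(x,x)$, we have $U_Q(L)=U(L)$, and likewise $S_WL=SL$. So the statement follows from Theorem \ref{main}.
\end{proof}

\end{document}
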